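\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\sm}{\setminus}

\title{Growth rates of percolation interfaces:\\ strictness, the range of equality, and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Panagiotis showed that the growth rate $b$ of the interfaces of a Euclidean lattice is at least $f(r(p_c))$, for explicit universal functions $f$ and $r$, and that the growth rate $b_r$ of those with surface-to-volume ratio $r$ is at most $f(r)$. We find all cases of equality in the second bound, on every 1-ended, 2-connected, quasi-transitive graph. Equality holds at $r(p)$ exactly for $p_c\le p\le 1-p_c^*$ if the graph is amenable, where $p_c^*$ is the threshold of a matching graph, and exactly for $p=p_c$ otherwise.

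When the cycle space is generated by cycles of bounded length, we prove that the first bound is always strict, that $b_r$ is log-concave, and that their duality formula extends to all amenable graphs. Among Cayley graphs, that formula characterises amenability.
\end{abstract}

\section{Introduction}

We sharpen the results of Georgakopoulos and Panagiotis \cite{GP} that link the enumeration of interfaces to percolation, and we carry them from Euclidean lattices to general quasi-transitive graphs.

\subsection{Interfaces and the percolation threshold}

Let $G$ be a locally finite, 2-connected, 1-ended graph, and let $\Gamma$ be a group of automorphisms of $G$ with finitely many orbits. Let $\cp$ be a $\Gamma$-invariant set of cycles that generates the cycle space of $G$. We call $\cp$ \emph{bounded} if its cycles have bounded length. The lattices of \cite{GP} come with a bounded $\cp$, and so do all Cayley graphs of 1-ended finitely presented groups. Everything below applies to both bond and site percolation.

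The \emph{interface} $S_o$ of a finite cluster $C_o$, introduced in \cite{GPan}, is the part of $C_o$ that is visible from infinity through the cycles of $\cp$; see Section~\ref{sec:int}. Let $b$ be the exponential growth rate of the number of interfaces of size $n$, and $b_r$ that of the interfaces whose boundary has size about $rn$, so that $b=\max_r b_r$. Put
\[
f(r)=\frac{(1+r)^{1+r}}{r^r},\qquad r(p)=\frac{1-p}{p},\qquad r_c=r(p_c).
\]
The basic formula of \cite{GP} is $b\ge f(r_c)$. That paper obtains a strict inequality for the larger growth rate of all lattice animals, and asks in its last section whether $b_r$ is always maximised to the right of $r_c$. Our first result answers this.

\begin{theorem}\label{thm:strict}
If $\cp$ is bounded, then there is a constant $C$ such that
\[
f(r)\,e^{-C(r-r_c)^2}\le b_r\le f(r)
\]
for all $r$ in a neighbourhood of $r_c$. Consequently
\[
\boxed{\,b>f(r(p_c))\,}
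\]
and every maximiser of $b_r$ is greater than $r_c$.
\end{theorem}

\subsection{The range of equality}

By \cite[Theorem 1.2]{GP}, which follows work of Hammond \cite{Ham} on lattice animals, the equality $b_{r(p)}=f(r(p))$ is equivalent to the failure of exponential decay for $|S_o|$. That theorem does not say for which $p$ this happens. In \cite{GP} the interval $(p_c,1-p_c)$ is obtained from a theorem of Kesten and Zhang \cite{KZ}, and its upper endpoint is added for triangulated lattices, where exponential decay above $1-p_c$ goes back to \cite{GPan}. Related thresholds on $\Z^d$ are studied in \cite{GHK}. For the size of the whole cluster, Hermon and Hutchcroft \cite{HH} showed that supercritical exponential decay is equivalent to non-amenability.

Let $H^*$ be the graph on the vertices of $G$ (on its edges, for bond percolation) in which two are adjacent if they lie on a common cycle of $\cp$. This generalises the matching graph of Sykes and Essam \cite{SE}. Let $p_c^*$ be its site percolation threshold, which is $0$ if $H^*$ is not locally finite.

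\begin{theorem}\label{thm:range}
For every $\cp$, bounded or not, and every $p\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\max_o\Pr_p(|S_o|=n)$ does not decay exponentially in $n$;
\item[(ii)] $b_{r(p)}=f(r(p))$;
\item[(iii)] either $p=p_c$, or $G$ is amenable and $p_c\le p\le 1-p_c^*$.
\end{enumerate}
\end{theorem}

It follows that $b_r$ need not be analytic away from $r(p_c)$ and $r(1-p_c)$, which answers another question of \cite{GP} (Remark~\ref{rem:an}).

\subsection{Duality and log-concavity}

For triangulated Euclidean lattices, \cite[Theorem 1.3]{GP} states that $b_r=(b_{1/r})^r$. The authors expected their results to extend to all 1-ended transitive graphs. For duality, the dividing line turns out to be amenability. Let $b_r^*$ be the growth rate of the interfaces of clusters of $H^*$ (Section~\ref{sec:pair}). We call $\Gamma$ \emph{unimodular} if its closure is; this holds for a group acting on its Cayley graph.

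\begin{theorem}\label{thm:dual}
Let $\cp$ be bounded. If $G$ is amenable, then $b_r=(b^*_{1/r})^r$ for all $r>0$. If $G$ is non-amenable and $\Gamma$ is unimodular, then this identity fails at $r=r_c$.
\end{theorem}

For site percolation with $\cp$ consisting of triangles we have $b_r^*=b_r$. So a triangulated 1-ended Cayley graph satisfies $b_r=(b_{1/r})^r$ for all $r$ if and only if it is amenable. Theorem~\ref{thm:dual} also contains the planar bond duality of \cite{GP}, and it gives a duality for $\Z^d$, $d\ge3$, which that paper does not cover. On the way we prove the following extension of \cite[Section 6]{GP}, which was anticipated there.

\begin{theorem}\label{thm:conc}
If $\cp$ is bounded, then $\{r:b_r>0\}$ is a compact interval, on which $b_r$ is log-concave and continuous.
\end{theorem}

\subsection{Structure}

Sections~\ref{sec:def} and~\ref{sec:int} describe interfaces in a way that is symmetric in occupied and vacant sites. Theorem~\ref{thm:range} is proved in Section~\ref{sec:growth}. Section~\ref{sec:glue} develops our main tool, a way of gluing interfaces that needs no Euclidean geometry, and deduces Theorem~\ref{thm:conc}. Theorems~\ref{thm:dual} and~\ref{thm:strict} are proved in Sections~\ref{sec:dual} and~\ref{sec:strict}. The Appendix adapts a known result from bond to site percolation.

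\section{Definitions and preliminaries}\label{sec:def}

The letters $c,C$ denote positive constants that may change from line to line. Unless we say otherwise, they depend only on $G,\Gamma,\cp$.

\subsection{The matching pair}\label{sec:pair}

For site percolation let $V=V(G)$ and $H=G$. For bond percolation let $V=E(G)$ and let $H$ be the line graph of $G$. In both cases we are studying site percolation on $H$, and we call the elements of $V$ \emph{sites}. Besides $H$ and $H^*$ we use a third graph $H_0$ on $V$, in which two sites are adjacent if they are consecutive on a cycle of $\cp$.

\begin{lemma}\label{lem:pair}
$H_0$ is a connected, 1-ended subgraph of both $H$ and $H^*$. Moreover:
\begin{enumerate}
\item[(M1)] the ends of each edge of $H$ are joined by an $H_0$-path inside a clique of $H$, and likewise for $H^*$;
\item[(M2)] the cycle space of $H_0$ is generated by cycles that lie inside cliques of $H$ or of $H^*$.
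\end{enumerate}
\end{lemma}

\begin{proof}
In the site case $H_0=G$ and this is immediate. In the bond case, (M1) is clear for $H^*$. The edges at a vertex $v$ form a clique of $H$; let $E$ be one of its $H_0$-components. Every cycle of $\cp$, and hence every cycle of $G$, meets $E$ an even number of times. Any two edges at $v$ lie on a common cycle, so $E$ is the whole clique. This proves (M1), and shows that $H_0$ is connected and quasi-isometric to $G$.

For (M2), map each edge $ee'$ of $H_0$ to the two half-edges of $e,e'$ at their common vertex. This induces a linear map from the cycle space of $H_0$ to that of $G$. Each cycle of $\cp$ is the image of a cycle inside a clique of $H^*$. Each element of the kernel is a sum of cycles inside the cliques of $H$ considered above.
\end{proof}

From now on we use only this lemma, the action of $\Gamma$, and the local finiteness of $H$. If $\cp$ is bounded then $H^*$ is locally finite too, so \emph{the roles of $H$ and $H^*$ can be exchanged}. A star marks the notions obtained by this exchange; this defines $b^*_r$.

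The words \emph{adjacent}, \emph{neighbour} and \emph{connected} refer to $H$, and their starred versions to $H^*$. Distances $d(\cdot,\cdot)$ and geodesics refer to $H_0$. We write $B(A,s)$ for the set of sites within distance $s$ of $A$, and $\partial A=B(A,1)\sm A$. Amenability means that $\inf|\partial F|/|F|=0$ over finite sets $F$.

\subsection{Geometry}

By the structure theory of graphs of polynomial growth (\cite{Tro}, \cite[Theorem 5.11]{Woe}), and since nilpotent groups of growth degree at most $3$ are virtually abelian, one of two cases occurs.
\begin{itemize}
\item \emph{Euclidean case.} For some $d\in\{2,3\}$ there are a finite index subgroup $\Gamma_0\le\Gamma$, a surjective homomorphism $\tau:\Gamma_0\to\Z^d$, and a quasi-isometry $\pi:V\to\Z^d$ with $\pi(gx)=\tau(g)+\pi(x)$. We put $\kappa=2$.
\item \emph{Quartic case.} $|B(x,s)|\ge cs^4$ for all $x,s$. We put $\kappa=4/3$.
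\end{itemize}
The isoperimetric inequality of Coulhon and Saloff-Coste (see \cite{SC}) gives
\begin{equation}\label{iso}
|A|\le C|\partial A|^\kappa\quad\text{for every finite }A\subset V.
\end{equation}
We also need a simple count.

\begin{lemma}\label{lem:count}
Let $|S|\le n$ and $1\le k\le n$. There are at most $(Cn/k)^k$ sets $S'$ with $|S\triangle S'|\le k$ all of whose components meet $S$.
\end{lemma}

\begin{proof}
Determine $S'$ by testing the sites of $S$, and then the untested neighbours of sites found to be in $S'$. There are at most $Cn$ tests, and at most $k$ answers differ from those for $S$.
\end{proof}

\subsection{Percolation}

We use the following known facts about site percolation on a locally finite, 1-ended, quasi-transitive graph.
\begin{enumerate}
\item[(P1)] We have $0<p_c<1$ \cite{DGRSY}. For $p<p_c$ the size of $C_o$ has an exponential tail, and $\Ex_p|C_o|\to\infty$ as $p\uparrow p_c$ \cite{AN,AV}.
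\item[(P2)] Suppose that the graph is non-amenable and $\Gamma$ is unimodular. Then there is no infinite cluster at $p_c$. Also, a $\Gamma$-invariant bond percolation whose marginals are all close enough to $1$ has an infinite cluster with positive probability \cite{BLPS}.
\end{enumerate}

\section{Interfaces}\label{sec:int}

For $D\subset V$ define
\begin{align*}
P(D)&=\{x\in D: x\text{ has a $*$-neighbour outside }D\},\\
Q(D)&=\{y\notin D: y\text{ has a neighbour in }D\}.
\end{align*}
Let $x\in D$ and $y\notin D$. Following the paths given by (M1), we see that:
\begin{equation}\label{local}
\parbox{0.86\textwidth}{if $x,y$ are adjacent, some site of $P(D)$ is adjacent to $y$ and equal or adjacent to $x$; if $x,y$ are $*$-adjacent, some site of $Q(D)$ is $*$-adjacent to $x$ and equal or $*$-adjacent to $y$.}
\end{equation}
The next lemma uses the parity argument of Tim\'ar \cite{Tim}, as does \cite{GPan}.

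\begin{lemma}\label{lem:conn}
Let $W\neq\emptyset$ be connected, let $U$ be a $*$-component of $V\sm W$, and let $D=V\sm U$. Then $P(D)\subset W$, both $D$ and $P(D)$ are connected, and $Q(D)$ is $*$-connected.
\end{lemma}

\begin{proof}
Clearly $P(D)\subset W$. By \eqref{local}, a path starting in $D$ can be diverted to $W$ before it leaves $D$, so $D$ is connected.

Suppose that $P(D)$ splits into non-empty sets $P_1,P_2$ with no edge of $H$ between them. Let $E_i$ be the set of $H_0$-edges from $P_i$ to $U$. Together these are all the $H_0$-edges from $D$ to $U$. Two kinds of $H_0$-walk use $E_1$ an even number of times. The first lies in a clique of $H$ and has both ends in $D$; it meets at most one $P_i$. The second lies in a clique of $H^*$ and has both ends in $U$; each of its excursions into $D$ stays in $P(D)$, and so in a single $P_i$.

By (M2), $E_1$ meets every cycle of $H_0$ evenly, so it is a cut. By (M1), each of $D$ and $U$ lies on one side of this cut. Hence $E_1$ or $E_2$ is empty. But the path given by (M1) from a site of $P_i$ to a $*$-neighbour in $U$ first leaves $D$ through $E_i$, a contradiction. The claim about $Q(D)$ is symmetric.
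\end{proof}

A \emph{solid} is a finite, non-empty, connected set with $*$-connected complement. If $W$ is finite and connected, then one $*$-component $U(W)$ of $V\sm W$ is cofinite, because $H_0$ is 1-ended. By Lemma~\ref{lem:conn}, $\overline W:=V\sm U(W)$ is a solid. A solid $D$ is determined by $P(D)$, since $D=\overline{P(D)}$.

The \emph{interface} of a solid $D$ is the pair $(P(D),Q(D))$. For a finite cluster $W$, the interface of $\overline W$ is the pair $(P,\partial P)$ assigned to $W$ in \cite[Section 3]{GP}, written in terms of $H^*$. We put $S_o=P(\overline{C_o})$ if $C_o$ is finite and non-empty, and $S_o=\emptyset$ otherwise. The \emph{size} of $D$ is $|P(D)|$, and its \emph{type} is $(|P(D)|,|Q(D)|)$. By \eqref{iso} and \eqref{local},
\begin{equation}\label{sizes}
|D|\le C|P(D)|^\kappa,\qquad |Q(D)|\le C|P(D)|,
\end{equation}
and also $|P(D)|\le C|Q(D)|$ if $\cp$ is bounded.

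\section{Growth rates}\label{sec:growth}

Let $N(n,m)$ be the maximum over $y\in V$ of the number of solids of type $(n,m)$ that contain $y$. For $r\ge0$ put
\[
b_r=\limsup_{n\to\infty,\ m/n\to r}N(n,m)^{1/n}.
\]
This function is upper semicontinuous and vanishes for large $r$. (In \cite{GP} the base point is fixed. This makes no difference if $G$ is vertex-transitive or, by Remark~\ref{rem:base}, if $\cp$ is bounded.) Give a solid of type $(n,m)$ the weight $w_p=p^n(1-p)^m$. The following lemma is the argument of \cite[Section 4]{GP} in our setting.

\begin{lemma}\label{lem:GP}
We have $b_r\le f(r)$ for all $r$, and statements (i) and (ii) of Theorem~\ref{thm:range} are equivalent.
\end{lemma}

\begin{proof}
Let $s_n=\max_y\Pr_p(|S_y|=n)$. Let $Z_n(p)$ be the maximum over $y$ of the total weight of the solids of size $n$ containing $y$. Clearly $s_n\le Z_n(p)$. If $x\in P(D)$ then $\Pr_p(\overline{C_x}=D)=w_p(D)$, because $P(D)$ is connected. If $y\in D$ then, by \eqref{sizes}, $P(D)$ contains one of the first $Cn^2$ sites of a fixed $H_0$-ray from $y$. So $Z_n(p)\le Cn^2s_n$, and therefore
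\[
\max_r b_r\,p(1-p)^r=\limsup_n s_n^{1/n}\le1 .
\]
Both claims follow, since $p(1-p)^r\le1/f(r)$ with equality exactly when $r=r(p)$.
\end{proof}

Note that for solids of size $n$ we have, locally uniformly in $p,q\in(0,1)$,
\begin{equation}\label{perturb}
w_q\le e^{C|p-q|n}w_p .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\mathcal K$ be the set of $p$ satisfying (i) and (ii). It is closed in $(0,1)$, by upper semicontinuity. By (P1) it contains no $p<p_c$. It contains $p_c$, since otherwise \eqref{perturb} would keep $\Ex_p|C_o|\le\sum_n Cn^2Z_n(p)$ bounded as $p\uparrow p_c$.

If $p>1-p_c^*$, then $H^*$ is locally finite and the vacant sites are subcritical in $H^*$. When $x\in S_x$, the set $Q(\overline{C_x})$ is vacant and $*$-connected, contains a $*$-neighbour of $x$, and has at least $c|S_x|$ sites. By (P1) and the ray argument above, $Z_n(p)$ decays exponentially, so $p\notin\mathcal K$. If $G$ is non-amenable, then $\mathcal K$ contains no $p>p_c$, by Proposition~\ref{prop:app}.

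It remains to show that $p\in\mathcal K$ when $G$ is amenable and $p_c<p<1-p_c^*$. We adapt Pete's argument for anchored expansion \cite{CP}; compare \cite[Corollary 3.5]{HH}. Call a site \emph{exposed} if it lies in an infinite occupied cluster and the vacant $*$-clusters of its $*$-neighbours have infinite union. An exposed site belongs to $P(\overline S)$ for every finite connected occupied set $S$ containing it, because one of these vacant clusters meets $U(S)$ and hence lies in it.

Some site is exposed with positive probability. This is clear if a site has infinite degree in $H^*$. Otherwise, some fixed finite connected set meets both an infinite occupied cluster and an infinite vacant $*$-cluster with positive probability. Making this set occupied exposes one of its sites. Hence there is $\eta>0$ such that every finite $F$ with $|\partial F|/|F|$ small contains at least $3\eta|F|$ exposed sites on average.

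Fix $\epsilon>0$. Call a finite connected occupied set $S$ \emph{good} if it has at least $\eta|S|$ exposed sites and at most $\epsilon|S|$ occupied neighbours outside $S$. Consider the components of the occupied part of $F$. Those failing the first condition contain at most $\eta|F|$ exposed sites in total. Those failing the second contain at most $C|\partial F|/\epsilon$ sites, which is at most $\eta|F|$ for a suitable $F$. So some site $o$ lies in a good set with probability at least $\eta$.

A good set satisfies $|P(\overline S)|\ge\eta|S|$. It also satisfies $|S|\ge1/\epsilon$, since it has an occupied neighbour. Summing over the possible sets of occupied neighbours, a given $S\ni o$ is good with probability at most $e^{\delta|S|}\Pr_p(C_o=S)$, where $\delta\to0$ as $\epsilon\to0$. Thus
\[
\eta\le\sum_{m\ge1/\epsilon}e^{\delta m}\max_o\Pr_p(|S_o|\ge\eta m).
\]
If $p\notin\mathcal K$, the right-hand side tends to $0$ with $\epsilon$, a contradiction.
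\end{proof}

\begin{remark}\label{rem:an}\upshape
Consider site percolation on $\Z^d$, with $\cp$ the unit squares. Two neighbouring dominoes $\{x\}\times\{0,1\}$ form a clique of $H^*$, so $1-(1-p_c^*)^2\le p_c(\Z^{d-1})$. Since $p_c(\Z^d)\sim1/(2d)$ \cite{Kes}, for large $d$ we have $p_c^*<p_c<1/2$. Theorem~\ref{thm:range} then shows that $b_r$ is not analytic at $r(1-p_c^*)$, which differs from both $r(p_c)$ and $r(1-p_c)$.
\end{remark}

\section{Gluing and continuity}\label{sec:glue}

\textbf{In Sections \ref{sec:glue}--\ref{sec:strict} we assume that $\cp$ is bounded.} Fix $t\ge1$ such that adjacent or $*$-adjacent sites are at distance at most $t$. A set \emph{separates} $y$ from $y'$ if it meets every $*$-path from $y$ to $y'$.

A path attached to a solid may hide much of its interface from infinity. We first show that the damage is determined near the point of attachment.

\begin{lemma}\label{lem:cut}
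There is $s\ge3t$ with the following property. Let $W=W_1\cup W_2$ with $W_1$ finite, and suppose that $W_2\cap B(W_1,t)\subset B(x,t)$ for some site $x$. If $W$ separates $y$ from $y'$, then so does $W_1\cup B(x,s)$ or $W_2\cup B(x,s)$.
\end{lemma}

\begin{proof}
Call a cycle of $H^*$ \emph{short} if its diameter is at most $t$. By (M1) and (M2), short cycles generate the cycle space of $H^*$. For a set $E$ of edges of $H^*$, let $\delta E$ be the set of short cycles that meet $E$ an odd number of times. So $E$ is a cut if and only if $\delta E=\emptyset$.

We may assume $y,y'\notin W$. Let $E$ be the set of edges leaving the $*$-component of $y$ in $V\sm W$. Let $E_1$ consist of those with an end in $W_1$, and let $E_2=E\sm E_1$. Then $E_1$ is finite and $\delta E_1=\delta E_2$. The cycles in this set meet both $W_1$ and $W_2$, so they lie in $B(x,2t)$. Up to $\Gamma$, there are thus only finitely many possibilities for the pair $(x,\delta E_1)$. For each, fix one finite edge set realising it. This gives a constant $s$, and a set $E_3$ of edges inside $B(x,s)$ with $\delta E_3=\delta E_1$.

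Now $E_1\triangle E_3$ and $E_2\triangle E_3$ are cuts, and their symmetric difference is $E$. So one of them, say $E_i\triangle E_3$, has $y$ and $y'$ on opposite sides. Each of its edges has an end in $W_i\cup B(x,s)$.
\end{proof}

Put $T=10s$. Let $D$ be a solid. Its \emph{collar} $Y(D)$ is the set of sites outside $D$ that are adjacent or $*$-adjacent to $D$. The collar is $*$-connected, by \eqref{local} and Lemma~\ref{lem:conn}, and $|Y(D)|\le C|P(D)|$.

For each site $z$ with $d(z,D)=2T$ fix a geodesic $z=z_{2T},\dots,z_1,z_0\in D$, and put
\[
\sigma_z=\{z_1,\dots,z_{2T}\},\qquad B_z=B(z_T,s),\qquad J_z=\{z_1,\dots,z_T\}\cup B_z .
\]
The \emph{pocket} $K_z$ is the set of sites outside $D$ that $D\cup J_z$ separates from $z$. It contains $J_z$, and it is finite or cofinite. We say that $D$ \emph{hangs from $z$ in $W$} if $W\supset D\cup\sigma_z$ and all other sites of $W$ are at distance more than $3T/2$ from $D$.

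\begin{lemma}\label{lem:hang}
Let $D$ hang from $z$ in $W$. If $W$ separates two sites outside $D\cup K_z$, then so does $(W\sm B(D,T))\cup B_z$. In particular, $Y(D)\sm K_z$ lies in a single $*$-component of $V\sm W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} with $W_1=W\cap B(D,T)$, $W_2=W\sm W_1$ and $x=z_T$. The set $W_1\cup B_z=D\cup J_z$ does not separate the two sites. The last claim holds because $W_2\cup B_z$ misses the $*$-connected set $Y(D)$.
\end{proof}

Next we show that most pockets are small. The idea that different attachment points destroy disjoint parts of an interface is taken from \cite[Lemma 5.4]{GP}.

\begin{lemma}\label{lem:stem}
Let $D$ be a solid, let $d(w,D)\ge2T$, and let $O$ be the $H_0$-component of $w$ in $\{x:d(x,D)\ge2T\}$. Suppose that $L\ge C$ and $\min(|D|,|O|)\ge CL^\kappa$. Then there are a random site $z$ and a random $H_0$-connected set $\gamma\ni w$ such that:
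\begin{enumerate}
\item[(a)] $D$ hangs from $z$ in $D\cup\gamma$, and $|\gamma|\le d(w,D)+CL$;
\item[(b)] $\gamma$ lies in the union of $B(D,3T)$ and a geodesic from $w$ to $D$;
\item[(c)] $K_z$ is finite and misses $O$, and $\Pr(y\in K_z)\le C/L$ for every site $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{z\in O:d(z,D)=2T\}$. Both $O$ and $V\sm O$ are $H_0$-connected, so $P(O)$ is connected by Lemma~\ref{lem:conn}. As $\Sigma\subset P(O)\subset B(\Sigma,t)$, any two sites of $\Sigma$ are linked within $\Sigma$ by steps of length at most $3t$. One of $O$ and $V\sm O$ is finite, so \eqref{iso} gives $|\Sigma|\ge L$. For $z\in\Sigma$ the set $J_z$ misses $O$, and hence so does $K_z$.

If $z,z'\in\Sigma$ and $d(z,z')>4T$, then $K_z\cap K_{z'}=\emptyset$. To see this, take $y\notin D$ and a $*$-path from $y$ to $O$ outside $D$. If it avoids $J_z\cup J_{z'}$, then $y$ is in neither pocket. If it meets $J_z$ first, say, then we can continue inside $J_z\cup\sigma_z\subset B(z,2T)$ to $z\in O$, avoiding $J_{z'}$. So $y\notin K_{z'}$. It follows that each site lies in at most $C$ of these pockets, and that at most $C$ of them are infinite.

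Follow a geodesic from $w$ to $D$ until it reaches $\Sigma$. From there collect $\lceil L\rceil$ sites of $\Sigma$, joining each to an earlier one by a geodesic of length at most $3t$. Choose $z$ uniformly among the collected sites with a finite pocket. Let $\gamma$ be the union of all these paths and $\sigma_z$.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $D_1,D_2$ be solids at distance $\ell\ge5T$. Suppose that $L\ge C$ and $|D_1|,|D_2|\ge C(\ell+L)^\kappa$. Then there is a random $H_0$-connected set $\gamma\subset B(D_1\cup D_2,\ell)$ with $|\gamma|\le\ell+CL$ such that each $D_i$ hangs in $W=D_1\cup\gamma\cup D_2$, with a pocket $K_i$ satisfying
\[
Y(D_i)\sm K_i\subset U(W),\qquad \Pr(y\in K_i)\le C/L\ \text{ for all }y .
\]
\end{lemma}

\begin{proof}
Let $w$ be a midpoint of a geodesic from $D_1$ to $D_2$. Apply Lemma~\ref{lem:stem} to each $D_i$, noting that the component $O_i$ contains $B(D_{3-i},t)$. Let $\gamma$ be the union of the two resulting sets. By (b), both solids hang in $W$.

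Suppose that $W$ separates some $y\in Y(D_1)\sm K_1$ from a very distant site $y'$. By (c), neither $y$ nor $y'$ lies in $K_1\cup K_2$. Applying Lemma~\ref{lem:hang} to $D_1$ and then to $D_2$, we find that they are separated by a set that misses $B(D_1,t)$ and is contained in the union of $\gamma$ and two balls of radius $s$. So $B(D_1,t)$ lies in a finite set with at most $C(\ell+L)$ boundary sites. This contradicts \eqref{iso} and the lower bound on $|D_1|$. The same argument applies to $D_2$.
\end{proof}

We now count. Write $|u|$ for the $\ell^1$-norm of a type. Let $D_1,D_2$ have types $u,v$, where $n=|u|+|v|$ is large and $|u|,|v|\ge n^{0.9}$. Suppose that $5T\le\ell\le Cn^{2/3}$ in the quartic case, and $5T\le\ell\le C$ in the Euclidean case. Lemma~\ref{lem:glue} applies with $L=n^{1/3}$. Choose an outcome with $|Y(D_i)\cap K_i|\le Cn^{2/3}$ for $i=1,2$, and put $D=\overline W$. Then
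\[
|P(D)\triangle(P(D_1)\cup P(D_2))|+|Q(D)\triangle(Q(D_1)\cup Q(D_2))|\le Cn^{2/3},
\]
because every site counted here is within distance $t$ of $\gamma$ or of some $Y(D_i)\cap K_i$. The sets $P(D_i)$ are the two components of their union. So by Lemma~\ref{lem:count}, each $D$ arises from at most $\exp(Cn^{2/3}\log n)$ pairs. Hence:
\begin{equation}\label{pairs}
\parbox{0.86\textwidth}{gluing $M$ such pairs gives at least $Me^{-n^{0.9}}$ distinct solids of a single type $u'$, and $|u'-u-v|\le n^{0.9}$.}
\end{equation}

It remains to find many such pairs. In the Euclidean case we \emph{slide}. Fix $g\in\Gamma_0$ with $\tau(g)$ a coordinate vector; it moves every site a bounded distance. Given $D_1,D_2$ at bounded distance, replace $D_2$ by $g^jD_2$ for the least $j\ge0$ with $d(D_1,g^jD_2)\ge5T$. Then $\ell\le C$. Since $j\le Cn$, this operation is at most $Cn$-to-one.

In the quartic case we place $D_2$ by counting, as in \cite{BST}. Let $F$ be a finite set with at least $c|F|$ sites in each orbit. Large balls have this property, and so do sets with $|\partial F|/|F|$ small. By double counting and \eqref{sizes},
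\begin{equation}\label{place}
\parbox{0.86\textwidth}{if $|v|\le Cn$, at least $c|F|N(v)n^{-4/3}$ solids of type $v$ meet $F$, and a uniformly chosen one contains any given site with probability at most $Cn^{4/3}/|F|$.}
\end{equation}
Let $F$ be a ball of radius $Cn^{2/3}$ around a site of $D_1$, so that $|F|$ is at least a large multiple of $n^{8/3}$. Then at least half of these solids avoid $B(D_1,5T)$. This leaves at least $N(v)$ choices of $D_2$.

\begin{proposition}\label{prop:super}
Let $k$ be a power of $2$, and let $u_1,\dots,u_k$ be types of solids with $|u_i|\ge n_0$, where $n_0$ is large. Put $n=\sum|u_i|$ and $\epsilon=Cn_0^{-0.1}$. Then there is a type $u$ with
\[
\Big|u-\sum u_i\Big|\le\epsilon n\qquad\text{and}\qquad N(u)\ge e^{-\epsilon n}\prod N(u_i).
\]
\end{proposition}

\begin{proof}
For $k=2$ the claim holds with $Cn^{0.9}$ in place of $\epsilon n$. Indeed, if $|u_2|<n^{0.9}$, say, take $u=u_1$ and use $N(u_2)\le e^{C|u_2|}$. Otherwise we have just found at least $N(u_1)N(u_2)/(Cn)$ pairs in which $D_1$ contains a fixed site, and \eqref{pairs} applies.

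In general, merge the types in pairs, in $\log_2k$ rounds. In round $j$ each block has norm at least $c2^jn_0$, so this round contributes a relative error of at most $C(2^jn_0)^{-0.1}$. These errors sum to at most $Cn_0^{-0.1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $b_r,b_{r'}>0$ and $\lambda\in[0,1]$. Choose large types $(n,m)$ and $(n',m')$ that nearly attain the upper limits defining $b_r$ and $b_{r'}$. Apply Proposition~\ref{prop:super} to $j$ copies of the first and $k-j$ copies of the second, where $jn/(jn+(k-j)n')$ is close to $\lambda$. In the limit we get $b_{\lambda r+(1-\lambda)r'}\ge b_r^\lambda b_{r'}^{1-\lambda}$. The remaining claims follow from upper semicontinuity, since $b_r\in\{0\}\cup[1,\infty)$.
\end{proof}

\begin{remark}\label{rem:base}\upshape
Counting only the solids that contain a prescribed site $o$ gives the same $b_r$. To see this, glue to each solid counted by $N(n,m)$ a translate of a fixed solid of size of order $n^{0.9}$ that meets every orbit. Every resulting solid contains one of $e^{o(n)}$ fixed sites in the orbit of $o$.
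\end{remark}

\section{Duality}\label{sec:dual}

As in \cite{GP}, we turn an interface inside out by connecting it to a surrounding surface of negligible size. In a general amenable graph that surface may be very large, so we attach many solids to it at once, through a sparse network.

Let $F$ be finite, and suppose that distinct solids $D_1,\dots,D_k$ hang, with pockets $K_i\not\supset Y(D_i)$, in a connected set
\[
W=(V\sm F)\cup J\cup D_1\cup\dots\cup D_k .
\]
A \emph{cell} is a $*$-component $X$ of $V\sm W$. Write $P_X=P(V\sm X)$ and $Q_X=Q(V\sm X)$. By Lemma~\ref{lem:conn}, $X$ is a $*$-solid, and its type is $(|Q_X|,|P_X|)$. By Lemma~\ref{lem:hang}, each $Y(D_i)\sm K_i$ lies in one cell. Let $I(X)$ be the set of $i$ for which this cell is $X$, and put
\[
e(X)=\Big|P_X\triangle\bigcup_{i\in I(X)}P(D_i)\Big|+\Big|Q_X\triangle\bigcup_{i\in I(X)}Q(D_i)\Big| .
\]
We have $P_X\subset W$, and each site of $Q_X$ has a neighbour in $P_X$. So every site counted by $e(X)$ is within distance $2t$ of $\partial F$, of $J$, or of some $Y(D_i)\cap K_i$. Each site is counted for boundedly many cells. Hence
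\begin{equation}\label{cells}
\sum_Xe(X)\le C\Big(|\partial F|+|J|+\sum_i|Y(D_i)\cap K_i|\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $G$ be amenable. By the symmetry between $H$ and $H^*$, it suffices to show that $(b^*_{1/r})^r\ge b_r$ whenever $b_r>0$. Let $u=(n,m)$ be a large type with $m/n$ close to $r$ and $N(u)^{1/n}$ close to $b_r$.

\medskip\noindent\emph{The Euclidean case.} Let $\mathcal F_0$ consist of $N(u)$ solids of type $u$ through a common site. Their images under $\pi$ lie in a common cube of side $Cn$. Form $\mathcal F_{j+1}$ by sliding and gluing all pairs from $\mathcal F_j$ and keeping the type given by \eqref{pairs}. Use the $d$ coordinate directions in cyclic order. Each step at most doubles one side of the common bounding box, and adds at most $C$ to every side.

Put $k=2^{dj}$ and $\epsilon=Cn^{-0.1}$. As in Proposition~\ref{prop:super}, $\mathcal F_{dj}$ has at least $N(u)^ke^{-\epsilon kn}$ members, of a type within $\epsilon kn$ of $ku$. Their images lie in a cube of side $C2^jn$. Keep $n$ fixed and let $j\to\infty$. Enlarge the cube by a constant, and let $F$ be its preimage together with the finite $H_0$-components of the complement of that preimage. Then $|\partial F|=o(k)$, and $2T\le d(D,V\sm F)=o(k)$ for each $D\in\mathcal F_{dj}$.

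Join $D$ to $V\sm F$ using Lemma~\ref{lem:stem} with $L=k^{1/3}$, choosing an outcome with $|Y(D)\cap K_z|=o(k)$. By \eqref{cells}, the cell containing the rest of $Y(D)$ has $e(X)=o(k)$. By Lemma~\ref{lem:count}, each cell arises from $e^{o(k)}$ solids $D$. All these cells lie in $F$, which has $O(k)$ sites. Letting $j\to\infty$ and then $n\to\infty$ gives $(b^*_{1/r})^r\ge b_r$.

\medskip\noindent\emph{The quartic case.} Put $\ell=\lceil n^{2/3}\rceil$. By amenability there is a finite $F$ with $H_0$-connected complement such that $|\partial F|\le n^{-10}|F|$ and $|B(F,\ell)|\le2|F|$. A maximal subset of $F$ with pairwise distances above $2\ell$ has at most $C|F|\ell^{-4}$ sites. Join these to $V\sm F$ by a tree of geodesics of length at most $4\ell+1$. We obtain an $H_0$-connected set $W_0=(V\sm F)\cup J_0$ that is within distance $2\ell$ of every site, with $|J_0|\le C|F|n^{-2}$.

Let $k=\lfloor c_0|F|n^{-8/3}\rfloor$, where $c_0$ is a small constant. Choose $D_1,\dots,D_k$ independently and uniformly among the solids of type $u$ that meet $F$. By \eqref{place}, we have $d(D_i,W_0)\ge2T$ with probability $1-O(n^{-2/3})$. In that case Lemma~\ref{lem:stem}, with $L=n^{1/3}$, gives a set $\gamma_i$ joining $D_i$ to $W_0$ such that
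\[
|\gamma_i|+|Y(D_i)\cap K_i|\le Cn^{2/3}.
\]
We choose $\gamma_i$ as a function of $D_i$ alone, and put $\gamma_i=\emptyset$ if $d(D_i,W_0)<2T$. \emph{Keep} the index $i$ if $D_i$ is at distance at least $2T$ from $W_0$ and from $D_j\cup\gamma_j$ for all $j\ne i$. By \eqref{place} and independence, this has probability at least $1/2$ if $c_0$ is small.

Let $W$ be the union of $W_0$ and the sets $D_i\cup\gamma_i$ with $i$ kept. These $D_i$ hang in $W$, and \eqref{cells} gives $\sum_Xe(X)\le Ckn^{2/3}$. Call a cell \emph{good} if $e(X)\le|I(X)|n^{3/4}$. At most $Ckn^{-1/12}$ kept indices belong to other cells, so
\[
\Ex\sum_{X\text{ good}}|I(X)|\ge k/4 .
\]

Let $N_j^*$ be the largest number of $*$-solids through one site whose type is within $jn^{3/4}$ of $(jm,jn)$. There are at most $|F|N_j^*$ candidates for a good cell with $|I(X)|=j$. For each candidate, Lemma~\ref{lem:count} leaves at most $e^{jn^{4/5}}$ possibilities for $\bigcup_{i\in I(X)}P(D_i)$. The components of this union determine $j$ solids. By \eqref{place}, these all appear among $D_1,\dots,D_k$ with probability at most
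\[
\Big(\frac{Ckn^{4/3}}{|F|N(u)}\Big)^j\le N(u)^{-j}.
\]
Therefore
\[
cn^{-8/3}\le\frac k{4|F|}\le\sum_{j\ge1}j\,N_j^*\,e^{jn^{4/5}}N(u)^{-j}.
\]
For large $n$ this forces $N_j^*\ge N(u)^je^{-2jn^{4/5}}$ for some $j\ge1$. Taking $(jn)$th roots and letting $n\to\infty$ gives $(b^*_{1/r})^r\ge b_r$.

\medskip\noindent\emph{The non-amenable case.} Let $\Gamma$ be unimodular, and suppose that the identity holds at $r_c$. Since $f(r)=f(1/r)^r$ and $r(1-p)=1/r(p)$, Theorem~\ref{thm:range} for $H$ and for $H^*$ gives $1-p_c=p_c^*$. By (P2), at $p_c$ all occupied clusters and all vacant $*$-clusters are finite. By Lemma~\ref{lem:conn}, each of them is surrounded by a cluster of the other kind. So every finite set lies in $\overline W$ for some occupied cluster $W$.

Any two such sets $\overline W,\overline{W'}$ are nested or disjoint. Indeed, $W'$ avoids the vacant set $Q(\overline W)$, so it lies in $\overline W$ or in $U(W)$, and vice versa. If $W'\subset U(W)$ and $W\subset U(W')$, then a $*$-path from any site to $W\cup W'$ shows that this site lies in $U(W)\cup U(W')$.

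Now retain the edges of $H_0$ whose ends lie in a common $\overline W$ with $|\overline W|\le n$. This is an invariant percolation with finite clusters, and its marginals tend to $1$ as $n\to\infty$. This contradicts (P2).
\end{proof}

\section{The strict inequality}\label{sec:strict}

We prove Theorem~\ref{thm:strict} with a pattern argument, in the spirit of \cite{Mad}. First we build a local switch that changes the surface-to-volume ratio. Then we show that critical interfaces carry linearly many switches. The constants $\epsilon,L,B_0,R$ below are chosen in this order.

\subsection{A switch}

Let $B_0$ be a large ball; in particular it meets every orbit. Let $X$ be an inclusion-minimal finite connected set that misses $B_0$ and satisfies $B_0\subset\overline X$. Put $A=\overline X$, and let $Z$ be the $*$-component of $V\sm X$ containing $B_0$. Lemma~\ref{lem:conn} and minimality give $P(A)=P(V\sm Z)=X$. By \eqref{local}, at least $c|X|$ sites of $Z$ have a neighbour in $X$. By \eqref{iso}, $|X|$ is large when $B_0$ is.

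We puncture the shell $X$. Choose $x\in X$ such that $X\sm\{x\}$ is connected, and put $A'=\overline{X\sm\{x\}}$ and $E=A\sm A'$. The set $E$ consists of $x$ and the finite $*$-components of $V\sm X$ that are $*$-adjacent to $x$. It is $*$-connected and contains $Z$.

Let $\Lambda=B(A,2T)$. A \emph{pattern} is a set $\xi$ with $A\subset\xi\subset\Lambda$ such that:
\begin{enumerate}
\item[(S1)] the sites outside $A$ that are adjacent or $*$-adjacent to $x$ lie in a single $*$-component of $\Lambda\sm\xi$;
\item[(S2)] all but at most $\epsilon|X|$ sites of $X$ have a $*$-neighbour in $\Lambda\sm\xi$.
\end{enumerate}

\begin{lemma}\label{lem:switch}
Let $\epsilon$ be small and $B_0$ large. Let $D$ be a finite set such that $D\cap\Lambda$ is a pattern $\xi$. Then $D$ is a solid if and only if $D\sm E$ is. In that case the type of $D\sm E$ minus the type of $D$ is a vector $(\alpha,\beta)$ that depends only on $\xi$ and satisfies $\beta>r_c\alpha$.
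\end{lemma}

\begin{proof}
A site of $D\sm A$ with a neighbour in $A$ has one in $X$, by \eqref{local}. By (S1) this neighbour is not $x$, so it lies in $A'$. As $A$ and $A'$ are connected, $D$ is connected if and only if $D\sm E$ is. The $*$-neighbours of $E$ outside $D$ are the $*$-neighbours of $x$ outside $A$. There is at least one, and by (S1) they lie in one $*$-component of $V\sm D$. So $V\sm D$ is $*$-connected if and only if $(V\sm D)\cup E$ is.

The change of type is determined by $D\cap B(A,2t)$. Every new site of $P$ lies in $X$, so $\alpha\le\epsilon|X|$ by (S2). The set $Q$ loses only neighbours of $x$, and it gains every site of $Z$ with a neighbour in $X\sm\{x\}$. So $\beta\ge c|X|-C$, and it suffices to take $\epsilon<c/(2r_c)$.
\end{proof}

\subsection{Critical interfaces have many switches}

Fix a site $o$ and a large $R$. For each site $v$ fix $g_v\in\Gamma$ with $v\in g_vA$. Let $M(D)$ be the number of $v$ with $d(o,v)\ge R$ for which $g_v^{-1}D\cap\Lambda$ is a pattern. Each such $v$ has $g_vx\in P(D)$, so $M(D)$ is at most a constant times $|P(D)|$.

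\begin{lemma}\label{lem:pattern}
There is $\eta>0$ such that, along a sequence $n\to\infty$, the solids $D\ni o$ of size $n$ with $M(D)\ge\eta n$ have total $w_{p_c}$-weight at least $e^{-o(n)}$.
\end{lemma}

\begin{proof}
Let $p\in[p_c/2,p_c)$, and put $\Lambda_v=g_vB(A,5T)$. Consider a configuration with $v\in S_o$ and $d(o,v)\ge R$. Let $C^v$ be the component of $o$ in $C_o\sm\Lambda_v$, and put $D^v=\overline{C^v}$. Since $v$ has a $*$-neighbour in $U(C_o)$, we have $\Lambda_v\subset U(C^v)$. Also, $C^v$ has a neighbour in $\Lambda_v$. Hence $5T<d(D^v,g_vA)\le5T+t$.

Apply Lemma~\ref{lem:glue} to $D^v$ and $g_vA$, with a constant $L$ that is large in terms of $\epsilon$. Its hypotheses hold when $B_0$ and $R$ are large. By Markov's inequality there is an outcome for which $D=\overline W$ has the following properties:
\begin{itemize}
\item $|P(D)|\ge|P(D^v)|/2$;
\item $g_v^{-1}D\cap\Lambda$ satisfies (S2);
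\item the pocket of $g_vA$ contains no neighbour or $*$-neighbour of $g_vx$.
\end{itemize}
Then (S1) holds too. Indeed, by Lemma~\ref{lem:hang} applied to $W\cup(V\sm g_v\Lambda)$, the relevant sites lie in one $*$-component of $g_v\Lambda\sm W$. This component meets $U(W)$, so it avoids $D$.

Make $\gamma\cup g_vA$ occupied, and make all outside neighbours of $C^v\cup\gamma\cup g_vA$ vacant. In the new configuration $\overline{C_o}=D$. From here on, constants may depend on $A,L,R$. We changed only sites within distance $C$ of $v$, so summing over $v$ gives
\begin{equation}\label{surgery}
\Ex_p\big[|S_o|\,M(\overline{C_o})\big]\ge c\,\Ex_p\sum_{v\in S_o,\ d(o,v)\ge R}|P(D^v)| .
\end{equation}

Let $u,v\in S_o$ be at distance at least $R$ from $o$ and from each other, so that $\Lambda_u$ and $\Lambda_v$ are disjoint. A path in $C_o$ from $o$ to $u$ meets one of these sets before the other, say $\Lambda_u$. Then $C^v$ meets $\Lambda_u$. The set $\Lambda_u$ is $*$-connected, and $u$ has a $*$-neighbour in $U(C_o)\subset U(C^v)$. So $\Lambda_u$ meets $P(D^v)$. Each site lies in boundedly many sets $\Lambda_u$. Counting pairs, the sum in \eqref{surgery} is therefore at least $c|S_o|^2-C$.

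Since $M(\overline{C_o})\le C|S_o|$, it follows that for small $\eta$,
\[
\Ex_p\big[|S_o|^2;\ M(\overline{C_o})\ge\eta|S_o|\big]\ge c\,\Ex_p|S_o|^2-C .
\]
By \eqref{sizes} and (P1), the right-hand side tends to infinity as $p\uparrow p_c$. If the lemma were false, \eqref{perturb} would keep the left-hand side bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Put $p=p_c$. Partition $\{v:d(o,v)\ge R\}$ into finitely many sets, each with pairwise distances at least $R$. By Lemma~\ref{lem:pattern} and the pigeonhole principle, we can fix one part $V'$ and one pattern $\xi$ with the following property. Along a subsequence, the solids $D\ni o$ of size $n$ that show $\xi$ at $cn$ or more sites of $V'$ have total weight at least $e^{-o(n)}$.

Call $v\in V'$ a \emph{switch} of $D$ if $g_v^{-1}D\cap\Lambda$ is $\xi$ (the switch is off) or $\xi\sm E$ (it is on). The windows $g_v\Lambda$ are disjoint. So by Lemma~\ref{lem:switch}, flipping switches partitions the solids containing $o$ into classes. A class with $k$ switches has $2^k$ members, and those with $j$ switches on have type $(n_0+j\alpha,m_0+j\beta)$ for some $n_0,m_0$. Every window meets $P(D)$, so $n_0+j\alpha\ge k$.

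The classes of our solids have $k\ge cn$ and $k,n_0,m_0\le Cn$. Hence for a single triple $(k,n_0,m_0)$ they have total weight at least $e^{-o(k)}$. Pass to a subsequence on which $n_0/k\to\nu$ and $m_0/k\to\mu$, and put
\[
\rho(\theta)=\frac{\mu+\theta\beta}{\nu+\theta\alpha},\qquad\theta\in[0,1].
\]
Under the weight $w_p$, the number of switches that are on is binomial within each class. Its parameter $q\in(0,1)$ is given by $q/(1-q)=p^\alpha(1-p)^\beta$. So the members with $j=\lfloor\theta k\rfloor$ have total weight at least $\exp(-C(\theta-q)^2k-o(k))$. Taking roots,
\[
\frac{b_{\rho(\theta)}}{f(\rho(\theta))}\ \ge\ b_{\rho(\theta)}\,p(1-p)^{\rho(\theta)}\ \ge\ e^{-C(\theta-q)^2}.
\]
At $\theta=q$ both inequalities must be equalities, because $b_r\le f(r)$. This forces $\rho(q)=r_c$. Hence $\rho'(q)=(\beta-r_c\alpha)/(\nu+q\alpha)>0$, and substituting $r=\rho(\theta)$ gives the claimed lower bound near $r_c$.

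Finally, $(\log f)'(r)=\log(1+1/r)>0$. So $b_r>f(r_c)$ for $r$ slightly above $r_c$, while $b_r\le f(r)\le f(r_c)$ for $r\le r_c$.
\end{proof}

\section{Conclusion}

For amenable $G$ and bounded $\cp$, the graph of $b_r$ follows that of $f$ exactly on $[r(1-p_c^*),r(p_c)]$. By Theorems~\ref{thm:strict} and~\ref{thm:dual}, it leaves tangentially at both ends.

We have not proved that the maximiser of $b_r$ is unique, as is expected in \cite{GP}, nor that $b_r$ is smooth outside this interval. Our proofs of Theorems~\ref{thm:strict} and~\ref{thm:conc} need $\cp$ to be bounded, so they do not cover infinitely presented groups.

\section{Appendix: Finite site clusters on non-amenable graphs}

The bond version of the following statement is due to Hermon and Hutchcroft \cite{HH}. The proof below is that of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}, with the changes needed for sites. Here balls and boundaries refer to $H$, the maximum degree is $\Delta$, and $S^+=S\cup\partial S$. Constants may depend on $p$.

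\begin{proposition}\label{prop:app}
If $H$ is non-amenable and $p_c<p<1$, then $\Pr_p(n\le|C_o|<\infty)\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
Fix $p_c<p_0<q<p$, and define $\epsilon$ by $(1-q)(1-2\epsilon)=1-p$. For finite $S$, let $\Psi(S)$ count the sites of $\partial S$ with a neighbour in an infinite occupied cluster of $H'=H-S^+$. We shall show that
\begin{equation}\label{touch}
\Pr_q(\Psi(S)\ge k)\ge\tfrac12(1-\epsilon)^k\qquad\text{for }1\le k\le c|S|.
\end{equation}
This suffices. Realise $p$-percolation as $q$-percolation plus an independent $2\epsilon$-sprinkling, and let $I$ be the union of the infinite $q$-clusters. Let $\mathcal E$ be the event that $C_o$ is finite and $|\partial C_o\cap\partial I|\ge k$, where $k=\lfloor cn\rfloor$. Conditioning on $C_o$ and using \eqref{touch} gives
\[
\Pr(\mathcal E)\ge\tfrac12(1-\epsilon)^k\,\Pr_p(n\le|C_o|<\infty).
\]
On $\mathcal E$, the set $C_o$ is the cluster of $o$ in $V\sm I^+$, and at least $k$ of its neighbours in $\partial I$ are not sprinkled. Revealing the sprinkling on $\partial I$ last gives $\Pr(\mathcal E)\le(1-2\epsilon)^k$, and the proposition follows.

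To prove \eqref{touch}, choose $0<\eta\le p_0$ with $p_0+(\Delta+2)\eta\le q$. Take independent Bernoulli variables $\omega(y)$ with parameter $p_0$, and $\zeta(y),\zeta'(y),\xi(x,y)$ with parameter $\eta$, where $x$ ranges over the neighbours of $y$. Call $y$ occupied if any of these equals $1$. This is dominated by $q$-percolation. Fix a small $\delta>0$. Choose $\rho$ such that each ball of radius $\rho$ meets an infinite $\omega$-cluster with probability at least $1-\delta^2$. Choose $m$ such that, among any $m$ disjoint balls of radius $\rho+1$ in a subgraph of $H$, one has $\zeta\equiv1$ with probability at least $1-\delta$.

Work in $H'$, and put $L=\partial(S^+)$ and $k'=\lceil2\Delta k/\eta\rceil$. Declare all sites outside a large finite set $F$ occupied. Starting from $K=V\sm F$, we grow a set $K$ of sites joined to $V\sm F$ by occupied paths, until $|K^+\cap L|\ge k'$. At each stage, $\omega$ has been revealed only on $K^+$, and $\xi(x,\cdot)$ only for $x\in K$.

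For a ball $B$ of $H'$, let $M_B$ consist of $B$ and the sites joined to it by $\omega$-occupied paths outside $K^+$. For a fresh copy of $\omega$, consider two increasing events: that $M_B$ meets $L\sm K^+$; and that $M_B$ meets $K^+$ or has an $\omega$-occupied neighbour there. For radius $\rho$ their union has probability at least $1-\delta^2$. By Harris' inequality, one of them has probability at least $1-\delta$. The first is certain if the centre lies in $L\sm K^+$, and the second if it lies in $K^+$. So every path between these two sets contains the centre of a ball of radius $\rho+1$ for which \emph{both} have probability at least $1-\delta$.

By non-amenability, a set meeting all infinite paths of $H'$ from $L$ has at least $c|S|$ sites. If $k/|S|$ is small enough, then in each of the first $k'$ steps we can therefore find $m$ such balls, disjoint from each other and from those used earlier. With probability at least $1-\delta$, one of them has $\zeta\equiv1$. Call it $B$, and reveal $M_B$.

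If $B$ meets $K^+$, then $M_B$ is already joined to $K$. Otherwise, let $N$ be the number of neighbours of $M_B$ in $K^+$, so that $\Ex(1-p_0)^N\le\delta$. The unrevealed variables $\xi(x,\cdot)$ with $x\in M_B$ fail to join $M_B$ to $K$ with probability at most $\Ex(1-\eta)^N\le\delta^a$. Here $a=\log(1-\eta)/\log(1-p_0)\le1$, and we used Jensen's inequality. So with probability at least $1-2\delta-\delta^a$ we may add $M_B$ to $K$, and doing so increases $|K^+\cap L|$.

For small $\delta$ we thus reach $|K^+\cap L|\ge k'$ with probability at least $(1-\epsilon)^k$. Then, with probability at least $1/2$, at least $\Delta k$ of these sites have $\zeta'=1$. They are joined to $V\sm F$, and they have at least $k$ neighbours in $\partial S$. Letting $F$ increase to $V$ proves \eqref{touch}.
\end{proof}

\end{document}
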